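\documentclass[11pt]{amsproc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sym}{{\sf Sym}}

\begin{document}

\title{Permutation and monomial equivalence of cyclic codes of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an arithmetic criterion for two cyclic codes to be permutation equivalent, and for them to be monomially equivalent. It holds for every length and every finite field, and it yields explicit solving sets of size at most $\varphi(n)$ and $n\varphi(n)$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

We view a linear code of length $n$ over $\F_q$ as a space of functions $v:\Z_n\to\F_q$. It is \emph{cyclic} if it is invariant under translations. A permutation $\sigma$ of $\Z_n$ and a nowhere vanishing function $\tau$ define a \emph{monomial map} $g=(\sigma,\tau)$ by $(vg)(x)=\tau(x)v(\sigma(x))$. Codes $C,C'$ are \emph{monomially equivalent} if $Cg=C'$ for some $g$ with coefficients in $\F_q$, and \emph{permutation equivalent} if one can take $\tau=1$. A \emph{solving set} for $C$ is a set of maps that suffices to reach every cyclic code equivalent to $C$.

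P\'alfy \cite{palfy} proved that the multipliers $x\mapsto ux$ form a solving set for all cyclic objects if $\gcd(n,\varphi(n))=1$. Lengths with two prime factors were treated in \cite{HJP,huffman}. Muzychuk solved the isomorphism problem for circulant digraphs by generalized multipliers \cite{mu04}, and in \cite{mu11} he carried this solution over to permutation equivalence of \emph{semisimple} cyclic codes, those with $\gcd(n,q)=1$. Muzychuk and Ponomarenko \cite{MP} later found a solvable group that is a solving set for all cyclic objects. It can be searched with group-theoretic algorithms such as those of \cite{LM}, but in general it is exponentially large and gives no criterion. For monomial equivalence, Dobson \cite{dobson} settled prime lengths and the case $\gcd(n,q(q-1))=1$, and sufficient conditions for other lengths appear in \cite{ALV,DL}. Here we remove the semisimplicity hypothesis of \cite{mu11} and solve the monomial problem as well. Stating the results takes a few definitions.

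Let $p$ be the characteristic, $K$ the algebraic closure of $\F_q$, and $n=p^am$ with $p\nmid m$. Fix a primitive $m$-th root of unity $\zeta\in K$. For a cyclic code $C$ and $k\in\Z_m$, let $\nu_C(k)$ be the multiplicity of $\zeta^k$ as a root of the characteristic polynomial of the shift $v(x)\mapsto v(x+1)$ on $C$. Equivalently, it is the multiplicity of $\zeta^{-k}$ as a root of the check polynomial. The code is determined by its \emph{diagram}
$$D(C)=\{(k,t):\ k\in\Z_m,\ 0\le t<\nu_C(k)\}\subseteq \Z_m\times\{0,\dots,p^a-1\}.$$

The letter $d$ always denotes a prime power $d>1$ dividing $n$, and $r$ denotes the corresponding prime. Put $b_d=n/d\in\Z_n$ and $b_1=0$. Every $x\in\Z_n$ has a unique expansion $x=\sum_d x_db_d$ with \emph{digits} $0\le x_d<r$. We collect the digits $z_i=x_{p^i}$ in a vector $z\in\F_p^a$. For $t=\sum_{i=1}^a t_ip^{a-i}$ with $0\le t_i<p$, we write $z^t=\prod_i z_i^{t_i}$.

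A \emph{generalized multiplier} is given by parameters
$$u_d\in\Z_d^*,\qquad \tau_d\in K^*,\qquad \theta_d\in(\F_p^*)^a\qquad(d\mid m),$$
where $\tau_d$ and $\theta_d$ have $r$-power order. It is the monomial map $f=(\sigma,\tau)$ with
$$\sigma(x)=\sum_{d\mid m}x_du_db_d+\sum_{i=1}^a z_i'b_{p^i},\qquad z'=z\prod_{d\mid m}\theta_d^{x_d},\qquad \tau(x)=\prod_{d\mid m}\tau_d^{x_d}.$$
Here $z'$ is computed componentwise in $\F_p^a$ and read as a vector of digits. For $a=0$ and $\tau=1$ these are the maps of \cite{mu04}. Set
$$\zeta_d=\zeta^{n/d},\qquad \gamma_d(k,t)=\tau_d\,\theta_d^{\,t}\,\zeta_d^{\,u_dk},\qquad \gamma_1=1 .$$

Let $D$ be a diagram and $d\mid m$. We call a pair $(k,t)$ \emph{$d$-active} if there are
$$k_1\equiv k \pmod{d/r},\qquad k_2\equiv k_1\pmod{m_{r'}\,d/r}$$
with $(k_1,t)\in D$ and $(k_2,t)\notin D$. Here $m_{r'}$ is the part of $m$ prime to $r$. The active pairs play the role of the key in \cite{mu04}. We call $f$ \emph{admissible} for $D$ if, for every $d\mid m$,
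\begin{equation}\label{adm}
\gamma_d(k,t)^r=\gamma_{d/r}(k,t)\quad\text{for all $d$-active pairs }(k,t).
\end{equation}
In this case $D^f$ denotes the set of all $(k',t)$ for which some $(k,t)\in D$ satisfies
$$\zeta_d^{\,k'}=\gamma_d(k,t)\quad\text{for every $d$ such that $(k,t)$ is $d$-active.}$$

\begin{thm}\label{main1}
Two cyclic codes $C,C'$ of length $n$ over $\F_q$ are monomially equivalent if and only if $D(C')=D(C)^f$ for a generalized multiplier $f$ admissible for $D(C)$. They are permutation equivalent if and only if this holds with all $\tau_d=1$, and then $Cf=C'$.
\end{thm}

Only a short list of generalized multipliers has to be tried.

\begin{thm}\label{main2}
Given $D(C)$, one can construct in time polynomial in $n$ a set of at most
$$\varphi(m)(p-1)^a\le\varphi(n)$$
permutations that is a solving set for $C$ under permutation equivalence. In the same time one can construct a set of at most $m\varphi(m)(p-1)^a$ generalized multipliers that suffices for the monomial criterion of Theorem~\ref{main1}.
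\end{thm}

For the permutation case, the existence of a solving set of size at most $\varphi(n)$ goes back to \cite{mu99}; the new point is its construction. This bound is attained when $a=0$ and $D(C)=\{(1,0)\}$. Diagrams are found by polynomial factorization, so both equivalence tests run in time polynomial in $n$ and $q$.

Constacyclic codes are covered too. If $\beta\in K$ is an $n$-th root of the shift constant, scaling the coordinates by powers of $\beta$ makes the code cyclic, and Lemma~\ref{descent} shows that extending the field creates no new equivalences. For semilinear equivalence, one applies the monomial test to each Galois conjugate of $C$.

It is proved in \cite{mu11} that multipliers suffice for permutation equivalence of semisimple codes if $n$ is square-free or twice square-free. This fails without semisimplicity. The ternary codes of length $6$ with check polynomials $(X-1)^2(X+1)$ and $(X-1)(X+1)^2$ are permutation equivalent, yet every multiplier fixes both. The exact answer is as follows.

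\begin{thm}\label{main3}
The following are equivalent.
\begin{enumerate}
\item[(a)] Over every finite field of characteristic $p$, permutation equivalent cyclic codes of length $n$ are equivalent by a multiplier.
\item[(b)] The number $m$ is square-free or twice square-free, and $a=0$ or $\gcd(m,p-1)=1$.
\end{enumerate}
If (b) holds, then $C$ and $C'$ are monomially equivalent if and only if there are $u\in\Z_m^*$ and $j\in\Z_m$ with $\nu_{C'}(uk+j)=\nu_C(k)$ for all $k$.
\end{thm}

For larger $2$-parts affine maps no longer suffice. The sets $\{0,1,3,4\}$ and $\{2,5,6,7\}$ in $\Z_8$ were shown in \cite{DL} to give equivalent ternary codes, although no affine map relates them. In Theorem~\ref{main1} they are related by $u_4=\tau_4=\tau_8=-1$ and $u_2=u_8=\tau_2=1$.

As in \cite{mu11}, we first pass to a solvable group and then use Hall subgroups and complete reducibility. The layers of a repeated-root code are familiar from \cite{CMSS}, and the permutations defined by the $\theta_d$ are of the kind met in \cite{palfy,huffman}. The main new step is Theorem~\ref{replace}: a suitably normalized equivalence can be replaced by the generalized multiplier read off from it at the points $b_d$.

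The question in \cite{mu11} of avoiding the classification of finite simple groups is not answered here. The classification enters only through Theorem~\ref{MP}, which Sylow's theorem replaces when $n$ is a prime power.

\medskip
{\bf Notation.} We write $H=\Z_n$. For a set of primes $\pi$, the Hall $\pi$-subgroup of $H$ is $H_\pi$; the symbols $H_r$, $H_{r'}$, $H_{\ge r}$, $H_{<p}$ are read accordingly. A subgroup $B\le H$ is identified with $\Z_{|B|}$ by the generator $n/|B|$, which respects the elements $b_d$. The translation $c_h$ is given by $(vc_h)(x)=v(x+h)$, and $R$, $R_\pi$ are the groups of translations by $H$, $H_\pi$. Characters take values in $K^*$. Unless stated otherwise, codes are from now on subspaces of $K^H$, and a code over $\F_q$ is replaced by its $K$-span.

\section{Preliminaries}

\subsection{Monomial maps}
The permutation underlying $gg'$ is $\sigma\circ\sigma'$. Finitely many monomial maps over $K$ generate a finite group. If $\sigma(B)=B$, then $g$ restricts to a monomial map $g_B$ of $K^B$. We often use that an $R$-invariant partition of $H$ consists of the cosets of a subgroup, and so is determined by the size of its classes.

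The first lemma is standard.

\begin{lem}\label{descent}
If the $K$-spans of two codes $C,C'$ over $\F_q$ are monomially equivalent, then $C,C'$ are monomially equivalent over $\F_q$.
\end{lem}
\begin{proof}
We may assume that the equivalence is multiplication by a function $\tau$. The functions $\delta\in\F_q^H$ with $\delta C\subseteq C$ form an algebra $Z$ with identity, so $Z$ is spanned by the indicator functions of the classes of a partition. The functions with $\delta C\subseteq C'$ form a $Z$-module $E$. Both are defined by linear equations, so $E\otimes K=\tau(Z\otimes K)$. Hence for each class, $E$ contains a function whose support is exactly that class. The sum of these functions maps $C$ onto $C'$.
\end{proof}

\begin{lem}\label{central}
Let $M$ be a cyclic code invariant under $w=(\sigma,\tau)$. If $w$ commutes with $R$ on $M$, then $w$ acts on $M$ as $\tau(0)c_{\sigma(0)}$.
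\end{lem}
\begin{proof}
For $v\in M$ we have $(vw)(x)=(vwc_x)(0)=(vc_xw)(0)=\tau(0)v(x+\sigma(0))$.
\end{proof}

Suppose that $n$ is a power of a prime $s$. Let $Q$ be the group of maps $(\sigma,\tau)$ such that all values of $\tau$ have $s$-power order, $\sigma$ permutes the cosets of every subgroup, and
$$\sigma(x+b_d)-\sigma(x)\in b_d+\sg{sb_d}\quad\text{for all $x$ and $d$.}$$
These permutations form an iterated wreath product of groups of order $s$. So every finite subgroup of $Q$ is an $s$-group.

\begin{lem}\label{sylow}
Every finite $s$-group of monomial maps that contains $R$ lies in $Q$.
\end{lem}
\begin{proof}
A transitive $s$-group has invariant partitions with classes of every size $d$, and here they are the coset partitions. Let $w=(\sigma,\tau)$ belong to the group. Then $c_{-\sigma(x)}wc_x$ fixes the point $0$ and has coefficient $\tau(x)$ there, so $\tau(x)$ has $s$-power order. This element permutes the $s$ cosets of $\sg{sb_d}$ in $\sg{b_d}$ and fixes one of them. Having $s$-power order, it fixes all of them.
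\end{proof}

\subsection{Layers and induced codes}
Write the points of $H=H_{p'}\oplus H_p$ as pairs $(y,z)$. The characters of $H_{p'}$ are $\psi_k(y)=\zeta^{ky}$ for $k\in\Z_m$, and $\psi_k(b_d)=\zeta_d^k$.

The translation $c=c_{b_{p^a}}$ acts on $K^{H_p}$ as a single Jordan block. The kernel of $(c-1)^t$ is spanned by the binomial coefficients $\binom{N}{t'}$ with $t'<t$, where $N=\sum z_ip^{a-i}$. By Lucas' theorem it is also spanned by the monomials $z^{t'}$ with $t'<t$. Decomposing a cyclic code $C$ under $R_{p'}$, we therefore get
\begin{equation}\label{layers}
C=\bigoplus_t C_t\,z^t,\qquad C_t=\operatorname{span}\{\psi_k:(k,t)\in D(C)\}\subseteq K^{H_{p'}}.
\end{equation}
The cyclic codes $C_t$ are the \emph{layers} of $C$. If $f$ is a generalized multiplier, let $f_t$ be the generalized multiplier of $H_{p'}$ with parameters $u_d$ and $\tau_d\theta_d^t$. The definitions give
\begin{equation}\label{ft}
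(vz^t)f=(vf_t)z^t\quad(v\in K^{H_{p'}}),\qquad (\psi_kf_t)(y)=\prod_{d\mid m}\gamma_d(k,t)^{y_d}.
\end{equation}

For a cyclic code $M\subseteq K^B$, where $B\le H$, the \emph{induced code} is
$$\Ind_BM=\{v\in K^H:\ (vc_x)|_B\in M\text{ for all }x\in H\}.$$
A cyclic code is induced from $B$ exactly when it is the direct sum of its subcodes supported on the cosets of $B$. For a character $\psi$ of $B\le H_{p'}$, the code $\Ind_B\psi$ induced to $H_{p'}$ from $K\psi$ is spanned by the characters extending $\psi$.

\begin{lem}\label{ind}
Let $f$ be a generalized multiplier such that $\theta_{d,i}=1$ whenever $b_d\in B$ and $b_{p^i}\notin B$. If $M\subseteq K^B$ and $Mf_B$ are cyclic, then $(\Ind_BM)f=\Ind_B(Mf_B)$.
\end{lem}
\begin{proof}
The points $x$ with $x_d=0$ for all $b_d\in B$ represent the cosets of $B$. For such $x$ and for $h\in B$, no carries occur in $x+h$. By the hypothesis on $\theta$,
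$$\sigma(x+h)=\sigma(x)+\varepsilon_x(\sigma(h)),\qquad \tau(x+h)=\tau(x)\tau(h),$$
where $\varepsilon_x$ is the permutation of $B$ that multiplies the $p$-digits by the corresponding components of $\prod\theta_d^{x_d}$. By \eqref{layers}, $\varepsilon_x$ preserves $M$. Hence $(vfc_x)|_B\in Mf_B$ for every $v\in\Ind_BM$. This gives one inclusion, and the dimensions agree.
\end{proof}

\subsection{Results on groups}
We use the following theorem of Muzychuk and Ponomarenko, which rests on \cite{mu99}.

\begin{thm}[{\cite[Theorem 1.1 and Section 2]{MP}}]\label{MP}
Let $n=p_1\cdots p_l$ with primes $p_1\ge\dots\ge p_l$. There is a solvable group $W\le\sym(H)$ that contains the translations, permutes the cosets of each subgroup of order $p_1\cdots p_i$, and has the following property. In any concrete category, two isomorphic translation-invariant objects on $H$ are isomorphic by an element of $W$.
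\end{thm}

A \emph{Hall system} of a finite solvable group $\Gamma$ is a family of pairwise permutable Hall subgroups $\Gamma_\pi$, one for each $\pi$. It \emph{reduces into} $U\le\Gamma$ if each $\Gamma_\pi\cap U$ is a Hall $\pi$-subgroup of $U$. All Hall systems are conjugate, and for every subgroup $U$ some Hall system reduces into $U$ \cite[Chapter I, \S4]{DH}.

We also need Thompson's lemma \cite[8.2.8]{KS}. Let $X\times Y$ act on an $s$-group $P$, where $X$ is an $s$-group and $Y$ is an $s'$-group. If $C_P(X)\le C_P(Y)$, then $Y$ acts trivially on $P$.

\section{Proof of main results}

\subsection{Reduced maps}
For a monomial map $g=(\sigma,\tau)$ put
$$c_h'=gc_hg^{-1},\qquad R'=gRg^{-1},\qquad G=\sg{R,R'}.$$
A code $C$ is $G$-invariant exactly when both $C$ and $Cg$ are cyclic. We call $g$ \emph{reduced} if $\sigma(0)=0$, $\tau(0)=1$, and
\begin{enumerate}
\item[(R1)] $\sg{R_r,R'_r}$ is an $r$-group for every prime $r$;
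\item[(R2)] $\sigma$ permutes the cosets of $H_{\ge r}$ for every prime $r$;
\item[(R3)] $\sigma(H_\pi)=H_\pi$ for every set of primes $\pi$.
\end{enumerate}
If $g$ is reduced and $\sigma(B)=B$, then $g_B$ is reduced, since all these conditions restrict to $B$. Also, for reduced $g$,
\begin{equation}\label{eval}
(vg)(h)=(vgc_h)(0)=(vc_h'g)(0)=(vc_h')(0).
\end{equation}

\begin{prop}\label{exist}
Let $T\le K^*$ be finite. If two cyclic codes are equivalent by a monomial map with coefficients in $T$, then they are equivalent by a reduced one with coefficients in $T$.
\end{prop}
\begin{proof}
Apply Theorem~\ref{MP} to the orbits of the two codes $C,C'$ under the diagonal group $T^H$. We get $g=(\sigma,\tau)$ with $Cg=C'$, $\sigma\in W$ and coefficients in $T$. The stabilizer $\Gamma$ of $C$ in $T\wr W$ is solvable and contains $R$ and $R'$.

Choose a Hall system of $\Gamma$ that reduces into $R$. It also reduces into a conjugate of $R'$. Replacing $g$ by $wg$ with a suitable $w\in\Gamma$, we may assume that $R_\pi,R'_\pi\le\Gamma_\pi$ for all $\pi$.

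The system also reduces into the stabilizer of some point $x$. Replace $g$ by a scalar multiple of $c_{-x}gc_y$, where $\sigma(y)=x$, and conjugate the system by $c_x$. We may then assume that $x=0$, $\sigma(0)=0$ and $\tau(0)=1$.

Now (R1) is clear, and (R2) holds because $\sigma\in W$. The $\Gamma_\pi$-orbit of $0$ has $|H_\pi|$ points. It contains the $R_\pi$-orbit $H_\pi$ and the $R'_\pi$-orbit $\sigma(H_\pi)$, which proves (R3).
\end{proof}

Let $g$ be reduced. Lemma~\ref{sylow}, applied on $H_r$, shows that the restriction of $R_r'$ lies in $Q$. So $R_r'$ permutes the cosets in $H_r$ of each subgroup of $H_r$. The $\sigma$-preimages of these cosets form an $R_r$-invariant partition, and hence $\sigma$ also permutes these cosets. Together with \eqref{eval} this gives
\begin{equation}\label{digits}
\sigma(b_d)=u_db_d\ \text{ with }u_d\in\Z_d^*,\qquad \tau(b_d)\text{ has $r$-power order.}
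\end{equation}

The next proposition describes the action of $g$ on layers.

\begin{prop}\label{graded}
Let $g$ be reduced and let $p$ be the largest prime divisor of $n$. There is a function $\lambda:H_{p'}\to(\F_p^*)^a$ such that
\begin{equation}\label{lambda}
\sigma(y+b_{p^i})-\sigma(y)\in\lambda_i(y)b_{p^i}+\sg{pb_{p^i}}\qquad(y\in H_{p'},\ 1\le i\le a).
\end{equation}
For each $t$, the monomial map $g_t$ on $H_{p'}$ with permutation $\sigma|_{H_{p'}}$ and coefficients $\tau(y)(\lambda(y)/\lambda(0))^t$ is reduced. If $C$ and $Cg$ are cyclic, then $(Cg)_t=C_tg_t$.
\end{prop}
\begin{proof}
Let $c$ generate $R_p$, let $c'=gcg^{-1}$, and let $V_t$ be the kernel of $(c-1)^t$ on $K^H$. By (R2), the $p$-group $\sg{c,c'}$ fixes each coset $\Delta$ of $H_p$, so it stabilizes a full flag in $K^\Delta$. Both $c$ and $c'$ act on $K^\Delta$ as single Jordan blocks. The flag therefore consists of the kernels of the $(c-1)^t$, and also of the kernels of the $(c'-1)^t$. Thus $V_tg=V_t$ for all $t$. In particular $\tau\in V_1$, so $\tau$ is constant on each coset of $H_p$.

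By (R2) and (R3), $\sigma(y,z)=(\sigma(y),\sigma_y(z))$ for permutations $\sigma_y$ with $\sigma_y(0)=0$. The monomials $z^t$ with $t<p^{a-i}$ span the functions of $z_{i+1},\dots,z_a$, and the next monomial is $z_i$. Invariance of the flag thus gives
$$z_i\circ\sigma_y=\lambda_i(y)z_i+h_{i,y}(z_{i+1},\dots,z_a),\qquad\lambda_i(y)\in\F_p^*,\quad h_{i,y}(0)=0 .$$
This implies \eqref{lambda}. Expanding the product shows that $z^t\circ\sigma_y$ equals $\lambda(y)^tz^t$ plus a combination of the $z^{t'}$ with $t'<t$. Hence $g$ acts on $V_{t+1}/V_t\cong K^{H_{p'}}$ as $\lambda(0)^tg_t$.

Since $C_t$ is the image of $C\cap V_{t+1}$ in this quotient, $(Cg)_t=C_tg_t$. The group $R_{p'}$ acts on the quotient by translations, so $g_t$ inherits (R1) from $g$. The other conditions follow by restriction.
\end{proof}

We now attach a generalized multiplier $g^\flat$ to every reduced map $g$. For $d\mid m$, take $u_d$ from \eqref{digits} and put
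$$\tau_d=\tau(b_d),\qquad \theta_d=\begin{cases}\lambda(b_d)/\lambda(0),& r<p\text{ and }a>0,\\ 1,&\text{otherwise.}\end{cases}$$
Here $\lambda$ comes from Proposition~\ref{graded} applied to the restriction of $g$ to $H_{\le p}$. Applying \eqref{digits} to the maps $g_t$ shows that $\theta_d$ has $r$-power order. If $g$ is a permutation, so is $g^\flat$. Since \eqref{lambda} determines $\lambda$, we have $(g_B)^\flat=(g^\flat)_B$ whenever $\sigma(B)=B$.

\begin{lem}\label{step}
Let $g$ be reduced and let $\sigma$ permute the cosets of $B$. Suppose that $C=\Ind_BM$ and that $Cg$ is cyclic. Then $Mg_B$ is cyclic. If $Mg_B=Mg_B^\flat$, then $Cg=Cg^\flat$.
\end{lem}
\begin{proof}
The cyclic code $Cg$ is the direct sum of its subcodes on the cosets of $B$, and the subcode on $B$ is $Mg_B$. So $Mg_B$ is cyclic and $Cg=\Ind_B(Mg_B)$. It remains to check the hypothesis of Lemma~\ref{ind} for $g^\flat$. Let $b_d\in B$ with $r<p$, and let $b=b_{p^i}\notin B$. The element
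$$\big(\sigma(b_d+b)-\sigma(b_d)\big)-\big(\sigma(b)-\sigma(0)\big)$$
lies in $B$ because $\sigma$ permutes its cosets, and in $H_p$ by \eqref{lambda}. Since $B\cap H_p\le\sg{pb}$, formula \eqref{lambda} gives $\lambda_i(b_d)=\lambda_i(0)$.
\end{proof}

\subsection{Prime power length}

\begin{prop}\label{primepower}
Let $n>1$ be a power of a prime $s\ne p$, and let $g$ be reduced. Then every irreducible $G$-submodule $M$ of $K^H$ is one-dimensional or is induced from the subgroup $sH$.
\end{prop}
\begin{proof}
Let $\delta$ be multiplication by a nontrivial character of $H/sH$. By Lemma~\ref{sylow}, $G$ acts on $H/sH$ by translations. So $\delta$ commutes with $G$ up to scalars, and $M\delta$ is an irreducible submodule. If $M\delta=M$, decomposing $M$ into eigenspaces of $\delta$ shows that it is induced from $sH$.

Assume from now on that $M\cap M\delta=0$ for all such $\delta$. Let $\Lambda$ be the set of eigenvalues of $c=c_1$ on $M$. As $M$ is spanned by characters, we get:
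\begin{equation}\label{ratio}
\text{no ratio of two elements of $\Lambda$ has order $s$.}
\end{equation}
In particular, $\kappa\Lambda=\Lambda$ implies $\kappa=1$.

Let $\bar G$ be the image of $G$ in $\mathrm{PGL}(M)$, and let $X\le\bar G$ be the image of $R$, of order $s^e$. The group $\bar G$ permutes the lines spanned by the functionals $v\mapsto v(x)$ on $M$. A translation that fixes one of these lines is scalar on $M$. So there are $s^e$ lines, and $X$ is regular on them.

If $w\in G$ centralizes $X$, then $wcw^{-1}=\kappa c$ on $M$ for a scalar $\kappa$. Then $\kappa\Lambda=\Lambda$, so $\kappa=1$, and the image of $w$ lies in $X$ by Lemma~\ref{central}. Hence the normalizer of $X$ in $\bar G$ is $N=X\rtimes N_0$, where $N_0$ is the stabilizer of a line and embeds in $\Z_{s^e}^*$.

We claim that $N_0$ does not contain $u=1+s^{e-1}$, where $e\ge2$ if $s$ is odd and $e\ge3$ if $s=2$. Suppose otherwise. Then some map $\xi\mapsto\kappa\xi^u$ permutes $\Lambda$. Write $\Lambda=\{\xi_0\omega^j:j\in J\}$ with $\omega$ of order $s^e$ and $J\subseteq\Z_{s^e}$. The differences of elements of $J$ generate $\Z_{s^e}$, because $|X|=s^e$. Our map has the form $j\mapsto uj+\beta$. Its $s$-th power is translation by $\beta(1+u+\dots+u^{s-1})$, which is $s\beta$ times a unit. This translation preserves $J$, so $s\beta=0$ by \eqref{ratio}. The map therefore moves each $j\in J$ by a multiple of $s^{e-1}$, and by \eqref{ratio} it fixes $j$. Thus $s^{e-1}(j-j')=0$ for all $j,j'\in J$, a contradiction.

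Since $N_0$ is an $s$-group, the claim leaves three possibilities: $N=X$; or $s=2$, $e\ge2$ and $N$ is dihedral; or $s=2$, $e\ge3$ and $N$ is semidihedral. In each case $X$ contains all elements of $N$ of order at least $s^e$. So $X$ is characteristic in $N$, and $N$ is its own normalizer in the $s$-group $\bar G$. Hence $N=\bar G$.

The image of $c_1'$ is transitive on the $s^e$ lines, so it has order at least $s^e$ and lies in $X$. Thus $\bar G=X$. The group $G$ then acts on $M$ as an abelian group, and $\dim M=1$.
\end{proof}

\subsection{Replacing a reduced map}

\begin{thm}\label{replace}
Let $g$ be reduced. If $C$ and $Cg$ are cyclic, then $Cg=Cg^\flat$.
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $s$ be the largest prime divisor of $n$.

\smallskip
\emph{Case 1: $s=p$.} By construction $(g^\flat)_t=(g_t)^\flat$. Proposition~\ref{graded} and the induction hypothesis give $(Cg)_t=C_tg_t=C_t(g^\flat)_t$. Now apply \eqref{layers} and \eqref{ft}.

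\smallskip
\emph{Case 2: $n$ is a power of $s\ne p$.} By Maschke's theorem we may assume that $C$ is irreducible under $G$. If $C$ is induced from $sH$, use Lemma~\ref{step} and induction. Otherwise, by Proposition~\ref{primepower}, $C$ is spanned by a character $\psi$. Then $\psi g$ spans a cyclic code and takes the value $1$ at $0$, so it is a character. Hence
$$(\psi g^\flat)(x)=\prod_d(\psi g)(b_d)^{x_d}=(\psi g)(x).$$

\smallskip
\emph{Case 3: $s\ne p$ and $n$ is not a power of $s$.} We first find a normal $s$-subgroup of $G$. Let $Q^*$ be the group of monomial maps that fix every coset of $H_s$ and act on it, after a translation to $H_s$, as an element of $Q$. It is normalized by $R$. By Lemma~\ref{sylow}, it contains every finite $s$-group that contains $R_s$ and fixes these cosets. In particular $R'_s\le Q^*$, by (R1) and (R2).

For $w\in Q^*$, the $s$-group $g^{-1}\sg{R_s',w}g$ contains $R_s$ and fixes the cosets, so $g^{-1}wg\in Q^*$. As $g$ has finite order, it normalizes $Q^*$. Therefore $P=G\cap Q^*$ is a normal $s$-subgroup of $G$ that contains $R_s$ and $R_s'$.

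The $P$-module $K^H$ is completely reducible, and $G$ permutes its isotypic components. The code $C$ is the sum of its intersections with them. So we may assume that $C$ is nonzero and lies in the sum of the components in one $G$-orbit. Let $U$ be one of these components.

For a coset $\Delta$ of $H_s$, the space $K^\Delta$ of functions supported on $\Delta$ is $P$-invariant and multiplicity-free under $R_s$. Hence $U\cap K^\Delta$ is zero or irreducible, and a $P$-submodule of $K^\Delta$ is determined by the characters of $R_s$ that occur in it. Suppose that $\Delta$ and $\Delta'$ both lie in the support of $U$. A translation carrying $K^\Delta$ to $K^{\Delta'}$ normalizes $P$ and centralizes $R_s$. So it carries $U\cap K^\Delta$ to $U\cap K^{\Delta'}$, and hence it stabilizes $U$. It follows that the support of $U$ is a single coset of $B=\{h:Uc_h=U\}$.

The size of the support is constant on the $G$-orbit of $U$. Since $H$ is cyclic, $B$ is constant on this orbit too. Thus $C$ is induced from $B$, and $G$ permutes the cosets of $B$. Their $\sigma$-preimages form an $R$-invariant partition, so $\sigma$ permutes these cosets as well. If $B\ne H$, we finish by Lemma~\ref{step} and induction.

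Let $B=H$. Then $U=M\otimes K^{H_{s'}}$, where $M=U\cap K^{H_s}$ is an irreducible $P$-module. Let $\bar P$ be the group induced by $P$ on $U$. An element of $\bar P$ that commutes with $R_s$ acts on $M$ as a scalar multiple of an element of $R_s$, by Lemma~\ref{central}. As $U$ is isotypic, it acts in the same way on $U$, so it commutes with $R_{s'}$. By Thompson's lemma, $R_{s'}$ centralizes $\bar P$.

To see that $R$ stabilizes $U$ and that $R_{s'}$ centralizes $\bar P$, we used only the following: $P$ is a finite $s$-group that contains $R_s$, fixes the cosets of $H_s$ and is normalized by $R$, and $U$ is an isotypic component with support $H$. The pair $g^{-1}Pg$, $Ug$ has the same properties. Hence $R'$ stabilizes $U$, and $R'_{s'}$ centralizes $\bar P$.

So $U$ is $G$-invariant and contains $C$. The group $P$ acts only on the first factor of $M\otimes K^{H_{s'}}$. By Schur's lemma, $C=M\otimes M'$ for a subspace $M'$, and each $c_y'$ with $y\in H_{s'}$ acts as $1\otimes A_y$ for some operator $A_y$. For $v=v_1\otimes v_2\in U$, $x\in H_s$ and $y\in H_{s'}$, formula \eqref{eval} gives
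$$(vg)(x+y)=(v_1c_x')(0)\cdot(v_2A_y)(0)=(v_1g_{H_s})(x)\cdot(v_2A_y)(0).$$
Take $x=0$ and $v_1(0)=1$. Since $\sigma(y)\in H_{s'}$, we obtain $(v_2A_y)(0)=(v_2g_{H_{s'}})(y)$. Consequently
$$Cg=Mg_{H_s}\otimes M'g_{H_{s'}}.$$
A nonzero tensor product is cyclic only if both factors are cyclic, so the induction hypothesis applies to $M$ and to $M'$. Finally, $g^\flat=g_{H_s}^\flat\otimes g_{H_{s'}}^\flat$, because $\theta_d=1$ for the powers $d$ of $s$. Hence $Cg=Cg^\flat$.
\end{proof}

\subsection{Admissible multipliers}
Whether $(k,t)$ is $d$-active depends only on $t$ and on $k$ modulo $d/r$. A $d$-active pair with $d>r$ is also $(d/r)$-active.

\begin{prop}\label{admissible}
Let $C$ be a cyclic code with diagram $D$, and let $f$ be a generalized multiplier.
\begin{enumerate}
\item[(a)] If $f$ is admissible, then $Cf$ is spanned by the functions $\psi_kz^t$ with $(k,t)\in D^f$.
\item[(b)] If $Cf$ is cyclic, then $f$ is admissible.
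\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{ft} we may work with one layer $C_t$ and the map $f_t$ on $H_{p'}$.

(a) Let $(k,t)\in D$. For each prime $r\mid m$, let $d_r$ be the largest power of $r$ for which $(k,t)$ is active, with $d_r=1$ if there is none. Let $B$ be the subgroup of order $\prod d_r$.

We can pass from $k$ to any $k''\equiv k\pmod{|B|}$ by changing one primary component at a time. No step leaves $D$, since otherwise $(k,t)$ would be $rd_r$-active for some $r$. Hence $\Ind_B(\psi_k|_B)\subseteq C_t$, and $C_t$ is the sum of these induced codes over all such $k$.

The group $B$ is generated by the $b_d\in B$, subject to the relations $rb_d=b_{d/r}$. By \eqref{adm} it has a character $\psi'$ with $\psi'(b_d)=\gamma_d(k,t)$ for all these $d$. By \eqref{ft}, $(\psi_k|_B)(f_t)_B=\psi'$. Lemma~\ref{ind} shows that $f_t$ maps $\Ind_B(\psi_k|_B)$ onto $\Ind_B\psi'$. The latter is spanned by the $\psi_{k'}$ with $\zeta_d^{k'}=\gamma_d(k,t)$ for all $b_d\in B$, as required.

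(b) The code $C_tf_t$ is a layer of $Cf$, so it is cyclic. Let $(k,t)$ be $d$-active, with $k_1,k_2$ as in the definition. The map $f_t$ is the tensor product of its restrictions to the Sylow subgroups of $H_{p'}$. Let $g$ be its restriction to $H_r$.

The map $g$ is reduced. Indeed, its coefficients have $r$-power order, and its permutation permutes the cosets of every subgroup. It also satisfies $\sigma(x+b_{d'})-\sigma(x)\in u_{d'}b_{d'}+\sg{rb_{d'}}$ for all $b_{d'}\in H_r$. So $gR_rg^{-1}\le Q$.

Write $C_t=\bigoplus_\chi M_\chi\otimes\chi$, where $\chi$ runs over the characters of the complement of $H_r$ in $H_{p'}$. Since $C_t$ is invariant under $f_tR_rf_t^{-1}=gR_rg^{-1}\otimes1$, the codes $M_\chi$ and $M_\chi g$ are cyclic. The characters $\psi_{k_1}$ and $\psi_{k_2}$ have the same restriction $\chi$ to the complement. For this $\chi$, the code $M_\chi$ contains $\psi_{k_1}|_{H_r}$ but not $\psi_{k_2}|_{H_r}$.

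Apply Maschke's theorem, Proposition~\ref{primepower} and the first assertion of Lemma~\ref{step} repeatedly. This shows that $M_\chi$ is a direct sum of codes $\Ind_B\psi$, where $B\le H_r$ and both $\psi$ and $\psi g_B$ are characters of $B$. One summand contains $\psi_{k_1}|_{H_r}$ and not $\psi_{k_2}|_{H_r}$. These two characters agree on $b_{d/r}$, so $b_d\in B$ for this summand. As $\psi g_B$ is a character, \eqref{ft} gives $\gamma_d(k_1,t)^r=\gamma_{d/r}(k_1,t)$. Both sides depend on $k_1$ only modulo $d/r$, so \eqref{adm} holds at $(k,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that $C$ and $C'$ are equivalent. By Proposition~\ref{exist} their $K$-spans are equivalent by a reduced map $g$. For permutation equivalence we take $T=1$, so that $g$ is a permutation. By Theorem~\ref{replace}, $f=g^\flat$ maps one span onto the other. By Proposition~\ref{admissible}, $f$ is admissible and $D(C')=D(C)^f$.

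Conversely, if $f$ is admissible and $D(C')=D(C)^f$, then $f$ maps the $K$-span of $C$ onto that of $C'$, by Proposition~\ref{admissible}(a). If all $\tau_d=1$, then $f$ is a permutation and $Cf=C'$. In general we apply Lemma~\ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Admissibility and the set $D^f$ depend only on the restriction of each $\gamma_d$ to the $d$-active pairs. The conditions for different primes are independent. So fix a prime $r$, let $r^\alpha$ be the $r$-part of $m$, and let $X_e$ be the set of $r^e$-active pairs. Then $X_1\supseteq\dots\supseteq X_\alpha$. Whenever $X_e$ is empty we may take the parameters of $d=r^e$ equal to $1$. In particular, one choice suffices if $X_1$ is empty. Assume that it is not.

Let $\Theta_r$ be the Sylow $r$-subgroup of $(\F_p^*)^a$ and let $\omega=\zeta_{r^\alpha}$. For permutation equivalence, let $A$ be the group of functions
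$$(k,t)\mapsto\theta^t\omega^{jk}\qquad(\theta\in\Theta_r,\ j\in\Z_{r^\alpha}).$$
For monomial equivalence, fix $(k_0,t_0)$ in the last nonempty $X_e$, and let $A$ be the group of functions
$$(k,t)\mapsto\eta\,(\theta^{t_0})^{-1}\theta^t\omega^{jk}\qquad(\eta^{r^\alpha}=1,\ \theta\in\Theta_r,\ j\in\Z_{r^\alpha}).$$
In both cases the functions $\gamma_{r^e}$ of an admissible $f$ lie in $A$. In the second case this holds because \eqref{adm} gives $\gamma_{r^e}(k_0,t_0)^{r^e}=1$ whenever $X_e\neq\emptyset$. The order of $A$ is at most $r^\alpha|\Theta_r|$ in the first case and at most $r^{2\alpha}|\Theta_r|$ in the second.

Let $A_e$ be the group of restrictions of these functions to $X_e$. Consider the group of sequences $(\beta_1,\dots,\beta_\alpha)$ with $\beta_e\in A_e$ and $\beta_e^r=\beta_{e-1}|_{X_e}$ for $e\ge2$. There are $|A_\alpha|$ choices for $\beta_\alpha$. Once $\beta_e$ is chosen, there are $|A_{e-1}|/|A_e|$ choices for $\beta_{e-1}$. So there are $|A_1|\le|A|$ sequences in all.

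The sequences coming from admissible maps lie in the subgroup defined by $\beta_1^r=1$. Being $r$-active does not depend on $k$. So on this subgroup, $\beta_1(k+1,t)/\beta_1(k,t)$ defines a homomorphism to the group of $r$-th roots of unity. On an admissible sequence its value is $\zeta_r^{u_r}\ne1$. Hence there are at most $(1-1/r)|A|$ admissible sequences.

We keep one system of parameters for each admissible sequence and combine these systems over all $r$. Since $\prod_r|\Theta_r|\le(p-1)^a\le\varphi(p^a)$, this gives the stated bounds. By Theorem~\ref{main1} the resulting sets have the required property.

Finally, $|A|\le n^3$. The sets $X_e$ can be read off from the diagram, the sequences can be listed as they were counted, and their parameters can be found by searching $A$. All roots of unity involved have order at most $n^2$ and are handled through their exponents. So the construction takes time polynomial in $n$.
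\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Assume (b). Then all $\theta_d$ are trivial. Let $f$ be admissible and let $r\mid m$ be a prime. If no pair is $r$-active, replace the parameters belonging to $r$ by $1$. Otherwise \eqref{adm} gives $\tau_r^r=1$. If $r=2$ and $4\mid m$, the permutation of $H_2$ is multiplication by $u_4$. Moreover, either some pair is $4$-active and \eqref{adm} gives $\tau_4^2=\tau_2$, or none is and we may choose $\tau_4$ so that this holds. In the permutation case we keep $\tau_4=1$.

These changes do not affect $D^f$. Afterwards the permutation of $f$ is a multiplier, and its coefficient function is a character $\psi_j$. So $f$ sends $\psi_kz^t$ to $\psi_{uk+j}z^t$ for some $u\in\Z_m^*$. This proves (a) and the necessity in the last assertion. Sufficiency follows by applying such a map and Lemma~\ref{descent}.

Now assume that (b) fails. Suppose first that $a>0$ and that a prime $r$ divides $\gcd(m,p-1)$. Let $C$ be spanned by $z_a$ and by all functions of $x\bmod r$. Let $\chi:H\to\F_p^*$ be a character of order $r$. The permutation that multiplies the digit $z_a$ by $\chi(x)$ maps $C$ onto the cyclic code spanned by $\chi z_a$ and the same functions of $x\bmod r$. Both codes are defined over $\F_p$. The multiplicity $2$ occurs at $k=0$ for the first and only at some $k\ne0$ for the second, so no multiplier relates them.

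Otherwise $m$ is divisible by $8$ or by $r^2$ for an odd prime $r$. Work over a field containing $\zeta$. Pulling codes back along the reduction map from $\Z_n$, it suffices to treat the lengths $8$ and $r^2$. There we can use the connection sets of the classical non-CI circulants (see \cite{ET} for order $8$) as diagrams. In $\Z_8$, the parameters $u_4=-1$, $u_2=u_8=1$ are admissible for $\{1,2,5\}$ and carry it to $\{2,3,7\}$. In $\Z_{r^2}$, the parameters $u_r=-1$, $u_{r^2}=1$ are admissible for $\{r\}\cup(1+r\Z)$ and carry it to $\{r\}\cup(-1+r\Z)$. A multiplier relating either pair would have to fix the unique non-unit, and it would then fix the whole set. So (a) fails.
\end{proof}

\end{document}
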